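\documentclass[twocolumn,pra]{revtex4}
\usepackage{amssymb,amsmath,bm}

\begin{document}

\title{Seven ground-state phases and exact Rabi oscillations in a spin-1 Bose-Einstein condensate with spin-orbit-angular-momentum coupling}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine analytically the ground states and the quench dynamics of a trapped spin-1 condensate that is Raman coupled by two Laguerre-Gaussian beams, near its three-fold degeneracy. The results are derived from the full Gross-Pitaevskii theory in two limits: weak interaction, and weak Raman coupling with a density interaction of any strength. There are exactly seven phases, and we give all their boundaries in closed form. One is a new magnetized stripe phase, which narrow beams stabilize at every density interaction. We find the sharp quench threshold for the many-body Rabi oscillation and its frequency in the presence of interactions. For weak interaction we also prove that the oscillation generically continues to an exactly periodic solution of the two-dimensional Gross-Pitaevskii equation.
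\end{abstract}

\maketitle

\section{INTRODUCTION}

Raman beams that carry orbital angular momentum (OAM) tie the spin of an atom to its rotation in the trap. This spin-orbit-angular-momentum (SOAM) coupling was proposed for two-component condensates \cite{DeMarco,Sun,Qu,Hu} and has since been realized with $^{87}$Rb \cite{Exp1,Exp2}; see Ref.~\cite{Review} for a review. In a spin-1 gas the quadratic Zeeman shift can make three angular momenta degenerate. Near this point Chen, Pu, and Zhang \cite{CPZ} found five ground-state phases, using a three-mode ansatz and Gross-Pitaevskii (GP) simulations at one beam intensity and one density interaction. They also found that a Zeeman quench drives a Rabi oscillation between two of the phases. Their estimate of its period neglects interactions and gives $125$, against a simulated value of $89$.

Later studies of the spin-1 system computed phase diagrams and collective modes numerically \cite{Banger1,Banger2}, including an annular stripe phase. For two components, Chiu \textit{et al.} \cite{Chiu} showed that the usual ansatz needs corrections once the density interaction is appreciable. Analytic results are available for coupling to linear momentum \cite{Lan,Martone}, where Cabedo, Claramunt, and Celi \cite{Cabedo} obtained an effective three-mode spin Hamiltonian at weak Raman coupling. Few-mode oscillations in multiple wells have been justified for long but finite times \cite{Bambusi,Goodman,Curran}, and exactly periodic Rabi solutions are known when a symmetry of the interaction generates them \cite{Deconinck}.

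In this paper we solve the model of Ref.~\cite{CPZ} near the degeneracy without assuming an ansatz, and we extend the solution to density interactions of any strength. We classify all ground states and find a magnetized stripe phase that is absent from Refs.~\cite{CPZ,Banger2,Cabedo}. We then determine when the Rabi oscillation occurs and at what frequency, and we construct undamped oscillations of the full GP equation. All statements are within mean-field theory and are asymptotic in a small parameter. No numerical calculation is used.

Section II introduces the model and its symmetries. Section III treats the ground states, the quench, and the periodic solutions, in that order. Section IV summarizes the results and their limits.

\section{HAMILTONIAN AND SINGLE-PARTICLE STATES}

\subsection{Model and symmetries}

In oscillator units and at two-photon resonance, the Hamiltonian of Ref.~\cite{CPZ} is
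\begin{equation}
H_0=h+\Omega_R(r)\big(2-\hat S_z^2+\sqrt2\,\hat S_\phi\big)+q\hat S_z^2 .
\label{H0}
\end{equation}
Here $h=-\frac12\nabla^2+\frac12r^2$ acts in the plane, $\hat S_\phi=\cos(2l\phi)\hat S_x+\sin(2l\phi)\hat S_y$, and $q$ is the quadratic Zeeman shift. The beams have OAM $\pm l$ with $l\ge1$, waist $w$, and any radial index $n_r$, so that
\[
\Omega_R=2\Omega_0(r/w)^{2l}\big[L^l_{n_r}(2r^2/w^2)\big]^2e^{-2r^2/w^2},\quad\Omega_0<0 .
\]
The term $\Omega_R(2-\hat S_z^2)$ is the AC Stark shift.

The Hamiltonian commutes with the rotations generated by $\widetilde L_z=-i\partial_\phi+2l\hat S_z$. It also commutes with the time reversal $\mathcal T$ and the mirror $\mathcal M$,
\[
(\mathcal T\Psi)_m=\psi_{-m}^*,\qquad(\mathcal M\Psi)_m(r,\phi)=\psi_{-m}(r,-\phi).
\]

\subsection{Three-fold degeneracy}

We call $q_*$ a triple point if the lowest level $E_*$ of $H_0(q_*)$ is spanned by three states $\Phi_0,\Phi_\pm$ with $\widetilde L_z=0,\pm k$, whose energies cross with different slopes. The slopes are $\sigma_a=\langle\Phi_a,\hat S_z^2\Phi_a\rangle$, so the last condition is $\sigma_+\ne\sigma_0$.

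At $\Omega_0=q=0$ these conditions hold with $k=2l$, $\sigma_+-\sigma_0=1$, and a unit gap. By the implicit function theorem a triple point therefore exists for all small $|\Omega_0|$. Reference \cite{CPZ} follows it numerically to stronger coupling, and finds $q_*\approx-0.817$ at $\Omega_0=-4$, $l=1$.

We write $\Phi_a=e^{-2il\phi\hat S_z}e^{iak\phi}\bm u_a(r)$ with real radial spinors, where $u_{-,m}=u_{+,-m}$. Since $\Omega_R\le0$, taking absolute values of the components of $\bm u_0$ does not raise its energy. It can thus be chosen nonnegative, and nondegeneracy within its sector gives $u_{0,1}=u_{0,-1}$. Hence $\mathcal T\Phi_a=\mathcal M\Phi_a=\Phi_{-a}$. We will need the overlaps
\begin{align*}
\rho_{ab}&=\bm u_a\cdot\bm u_b,\\
\Theta_{ab}&=u_{a,0}u_{b,0}-u_{a,1}u_{b,-1}-u_{a,-1}u_{b,1}.
\end{align*}
We put $H=H_0(q_*)-E_*$ and let $P$ project onto its kernel.

\section{INTERACTING CONDENSATE}

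The GP energy of a normalized spinor is
\[
E=\langle\Psi,H_0\Psi\rangle+\tfrac12\int\big(c_0\rho^2+c_2\bm S^2\big),
\]
where $\rho=\Psi^\dagger\Psi$, $\bm S=\Psi^\dagger\hat{\bm S}\Psi$, and integrals are over the plane. We consider two regimes, each with a small parameter $\epsilon$. Barred quantities are held fixed as $\epsilon\to0$, and $\zeta=(\gamma,\beta,\alpha)^T$ is a vector of three amplitudes.

\textit{Regime (i): weak interaction} --- The beams are fixed and have a triple point. We set $q=q_*+\epsilon\bar q$ and $c_j=\epsilon\bar c_j$, with $\bar c_0>0$ and $\bar c_+\equiv\bar c_0+\bar c_2\ge0$. The three-mode states are those of Ref.~\cite{CPZ},
\[
\Psi_\zeta=\alpha\Phi_-+\beta\Phi_0+\gamma\Phi_+ .
\]

\textit{Regime (ii): any density interaction} --- Here $c_0>0$ is fixed. Let $g(r)>0$ be the normalized ground state of the scalar GP problem with this $c_0$ and no beams. We set $\Omega_R=\sqrt\epsilon\,\omega(r)$, $c_2=\epsilon\bar c_2$, and $q=\sqrt\epsilon\,\bar\omega+\epsilon\bar q$, where $\bar\omega=\int\omega g^2$. The three-mode states are $\Psi_\zeta=g\zeta$, and $k=2l$.

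In both regimes the interaction is repulsive. Ground states exist in the energy space $\Sigma$, with norm $\langle\Psi,h\Psi\rangle^{1/2}$, and the GP flow on $\Sigma$ is global and conserves norm and energy \cite{Cazenave}. We use freely that $\Sigma$ embeds in every $L^p$ with $2\le p<\infty$. The symbol $\|\cdot\|$ denotes the $L^2$ norm, and $C$ denotes constants independent of $\epsilon$.

\subsection{Ground state phase diagram}

Let $\theta_\alpha,\theta_\beta,\theta_\gamma$ be the phases of the amplitudes. Up to a global phase, a rotation, and $\mathcal M$, a unit vector $\zeta$ is fixed by
\[
x=|\alpha|^2+|\gamma|^2,\quad y=2|\alpha\gamma|,\quad\theta=\theta_\alpha+\theta_\gamma-2\theta_\beta ,
\]
where $0\le y\le x\le1$. We will show that both regimes are governed by
\begin{equation}
\mathcal E=px+\tfrac12Ux^2+\tfrac12Ky^2+J(1-x)\,y\cos\theta .
\label{red}
\end{equation}
In regime (i), $p=(\sigma_+-\sigma_0)\bar q+p_0$ and
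\begin{align}
p_0&=\bar c_+\!\int\!\big[\rho_{00}(\rho_{++}-\rho_{00})+\rho_{0+}^2\big]\notag\\
&\quad+\bar c_2\!\int\!\big(\Theta_{00}^2-2\Theta_{0+}^2\big),\notag\\
U&=\bar c_+\!\int\!\big[(\rho_{++}-\rho_{00})^2-2\rho_{0+}^2\big]\notag\\
&\quad-\bar c_2\!\int\!\big(\Theta_{00}^2-4\Theta_{0+}^2+\Theta_{++}^2\big),\notag\\
K&=\tfrac12\bar c_+\!\int\!\rho_{+-}^2-\bar c_2\!\int\!\big(\Theta_{+-}^2-\tfrac12\Theta_{++}^2\big),\notag\\
J&=\bar c_+\!\int\!\rho_{0+}^2-\bar c_2\!\int\!\Theta_{00}\Theta_{+-}.
\label{coef1}
\end{align}
In regime (ii), let $h_g=h+c_0g^2-\mu_g$, where $\mu_g$ is the scalar chemical potential. This operator annihilates $g$ and has a positive gap on $g^\perp$. Let $V$ be the compression of $2c_0g^2$ to $g^\perp$. With $f_0=(\omega-\bar\omega)g$ and $f_1=\omega ge^{2il\phi}$, define the response coefficients
\begin{align*}
\eta_j&=\langle f_j,h_g^{-1}f_j\rangle,\\
\chi_j&=2\big\langle f_j,\big[h_g^{-1}-(h_g+V)^{-1}\big]f_j\big\rangle>0 .
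\end{align*}
Then, with $c=\bar c_2\int g^4$,
\begin{gather}
U=\chi_0-2\chi_1-c,\qquad K=-c,\qquad J=\chi_1+c,\notag\\
p=\bar q+3\eta_0+\eta_1-2\chi_0+J .
\label{coef2}
\end{gather}
In either regime the Zeeman shift tunes $p$ alone. We abbreviate
\[
A=U+K+2|J|,\qquad x_*=\frac{|J|}{|J|+K}.
\]

\textbf{Theorem 1.} \textit{In both regimes, as $\epsilon\to0$, every GP ground state approaches in $\Sigma$ the set of states $\Psi_\zeta$ that minimize $\mathcal E$. If $JK\ne0$, the phases are those of Table~\ref{tab}. Away from the listed values of $p$ the minimizer is unique up to symmetry. In regime (ii) all seven phases occur in the $c_2$-$q$ plane if and only if $\chi_0>\chi_1$. For every $c_0>0$ this inequality holds when the beam waist is small enough.}

\begin{table*}[t]
\caption{All phase sequences for $JK\neq0$. The letters a and b stand for IIIa and IIIb if $J>0$, and for IVa and IVb if $J<0$. A single arrow is a continuous transition and a double arrow is a first-order one.}
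\label{tab}
\begin{ruledtabular}
\begin{tabular}{llll}
Row&Condition&Phases as $p$ decreases&Transition values of $p$\\\hline
1&$K<0$, $A>0$&II $\to$ b $\to$ V&$|J|$;\quad $|J|-A$\\
2&$K<0$, $A\le0$&II $\Rightarrow$ V&$|J|-A/2$\\
3&$K>0$, $U>J^2/K$&II $\to$ b $\to$ a $\to$ I&$|J|$;\quad $|J|-Ax_*$;\quad $-U$\\
4&$K>0$, $-2|J|<U\le J^2/K$&II $\to$ b $\Rightarrow$ I&$|J|$;\quad $|J|-A+\sqrt{AK}$\\
5&$K>0$, $U\le-2|J|$&II $\Rightarrow$ I&$-U/2$
\end{tabular}
\end{ruledtabular}
\end{table*}

The labels extend those of Ref.~\cite{CPZ}.

Phases I and II --- These are rotationally symmetric. Phase I has $x=1$, $y=0$, and $\widetilde L_z=\pm k$. Phase II has $x=0$ and $\widetilde L_z=0$.

Phases IIIb and IVb --- All three modes are occupied, with $y=x=(|J|-p)/A$. The angle is $\theta=\pi$ in IIIb and $\theta=0$ in IVb. Phase IIIb is called III in Ref.~\cite{CPZ}.

Phases IIIa and IVa --- All three modes are occupied and $|\alpha|\ne|\gamma|$, with
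\[
1-x=\frac{K(p+U)}{UK-J^2},\qquad y=\frac{|J|(1-x)}{K}.
\]
These states break rotational symmetry and carry $\langle\widetilde L_z\rangle=\pm k\sqrt{x^2-y^2}$. Phase IVa has $\theta=0$. Phase IIIa, with $\theta=\pi$, is the new one. It combines the stripe order of Phase III with a spontaneous magnetization. In regime (ii) it appears exactly when
\begin{equation}
\chi_1^2/\chi_0<-c<\chi_1 .
\label{window}
\end{equation}

Phase V --- Here $x=y=1$, so the central mode is empty. This is the annular stripe state studied in Ref.~\cite{Banger2}.

We now prove Theorem 1. Throughout we write $\Psi=\Psi_\zeta+\sqrt\epsilon\,\xi$, with $\xi$ orthogonal to all three-mode states.

\textit{Reduction in regime (i)} --- We have exactly
\begin{align}
(E-E_*)/\epsilon&=\langle\xi,H\xi\rangle+W(\Psi),\label{exact1}\\
W(\Psi)&=\bar q\langle\Psi,\hat S_z^2\Psi\rangle+\tfrac12\int(\bar c_0\rho^2+\bar c_2\bm S^2).\notag
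\end{align}
Since $W\ge-|\bar q|$ and $H$ has a gap, any upper bound on Eq.~(\ref{exact1}) bounds $\xi$ in $\Sigma$. Comparison with a three-mode state gives such a bound for ground states. Then $|\zeta|^2=1+O(\epsilon)$ and $W(\Psi)=W(\Psi_\zeta)+O(\sqrt\epsilon)$. So $\zeta$ minimizes $W(\Psi_\zeta)$ up to $O(\sqrt\epsilon)$, and compactness of the unit sphere gives the convergence.

To evaluate $W(\Psi_\zeta)$ we use $\bm S^2=\rho^2-|\Theta|^2$, with $\Theta=\psi_0^2-2\psi_1\psi_{-1}$. Both $\rho$ and $\Theta$ contain only the angular harmonics $0,\pm k,\pm2k$. Averaging over $\phi$ gives
\begin{align*}
\overline{\rho^2}&=[(1-x)\rho_{00}+x\rho_{++}]^2+\tfrac12y^2\rho_{+-}^2\\
&\quad+2(1-x)(x+y\cos\theta)\rho_{0+}^2,\\
\overline{|\Theta|^2}&=|(1-x)\Theta_{00}+ye^{i\theta}\Theta_{+-}|^2\\
&\quad+4x(1-x)\Theta_{0+}^2+(x^2-\tfrac12y^2)\Theta_{++}^2 .
\end{align*}
Collecting terms yields Eqs.~(\ref{red}) and (\ref{coef1}), up to a constant.

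\textit{Reduction in regime (ii)} --- Define the bounded matrix
\[
B=(\omega-\bar\omega)(2-\hat S_z^2)+\sqrt2\,\omega\hat S_\phi ,
\]
which satisfies $\int g^2B=0$. Up to a constant,
\begin{align}
\frac E\epsilon&=\langle\xi,h_g\xi\rangle+\frac{c_0}{2\epsilon}\int(\rho-g^2)^2+2\,\mathrm{Re}\langle\xi,Bg\zeta\rangle\notag\\
&\quad+\sqrt\epsilon\,\langle\xi,B\xi\rangle+\bar q\langle\Psi,\hat S_z^2\Psi\rangle+\frac{\bar c_2}2\int\bm S^2 .
\label{exact2}
\end{align}
We have $\bm S^2\le\rho^2\le2(\rho-g^2)^2+2g^4$. For small $\epsilon$ the first two terms therefore dominate, and an upper bound on Eq.~(\ref{exact2}) again bounds $\xi$ in $\Sigma$. For bounded $\xi$ we have $E/\epsilon=E_2+O(\sqrt\epsilon)$, where
\begin{align*}
E_2(\zeta,\xi)&=\langle\xi,h_g\xi\rangle+2c_0\int g^2(\mathrm{Re}\,\zeta^\dagger\xi)^2\\
&\quad+2\,\mathrm{Re}\langle\xi,Bg\zeta\rangle+\bar qx+\tfrac12c\bm F^2
\end{align*}
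and $\bm F=\zeta^\dagger\hat{\bm S}\zeta$. This is a strictly convex quadratic function of $\xi$. Call its minimizer $\xi_\zeta$. Using $\xi_\zeta$ in trial states shows that ground states minimize $E_2(\zeta,\xi_\zeta)$ up to $O(\sqrt\epsilon)$.

Regard $\mathbb C^3$ as $\mathbb R^6$. The component of $\xi$ along $\zeta$ sees the operator $h_g+V$ and the source $g\,\zeta^\dagger B\zeta$, where
\[
\zeta^\dagger B\zeta=(\omega-\bar\omega)(2-x)+\sqrt2\,\omega F_\perp\cos(2l\phi-\phi_0)
\]
for some angle $\phi_0$. The other five components see $h_g$. If all six saw $h_g$, the $\xi$-dependent terms would have the minimum $-\eta_0(4-3x)-\eta_1(2-x)$. Correcting for the one component gives
\begin{align*}
E_2(\zeta,\xi_\zeta)&=\bar qx-\eta_0(4-3x)-\eta_1(2-x)\\
&\quad+\tfrac12\chi_0(2-x)^2+\tfrac12\chi_1F_\perp^2+\tfrac12c\bm F^2 .
\end{align*}
Since $F_\perp^2=2(1-x)(x+y\cos\theta)$ and $F_z^2=x^2-y^2$, this gives Eqs.~(\ref{red}) and (\ref{coef2}).

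\textit{Minimization} --- The best angle has $\cos\theta=-\mathrm{sgn}\,J$. For $K<0$ the best $y$ is $x$. Then $\mathcal E=(p-|J|)x+Ax^2/2$, which gives rows 1 and 2.

For $K>0$ the best $y$ is the smaller of $x$ and $|J|(1-x)/K$. Then $\mathcal E=px+f(x)$, with the continuously differentiable function
\[
f=\begin{cases}\frac12Ax^2-|J|x,&x\le x_*,\\[2pt]\frac12Ux^2-J^2(1-x)^2/(2K),&x\ge x_*.\end{cases}
\]
If $U>J^2/K$, then $f$ is strictly convex, and solving $f'(x)=-p$ gives row 3.

In row 4 the second branch is concave and $A>K$. The tangent to the first branch at $x_t=1-\sqrt{K/A}$ passes through the endpoint $(1,U/2)$. The condition $U\le J^2/K$ is equivalent to $x_t\le x_*$. The convex envelope of $f$ is therefore $f$ up to $x_t$, followed by this tangent. The minimizer jumps from $x_t$ to $1$ at $p=|J|-Ax_t$.

In row 5, for $0<x<1$ and the optimal $y$,
\[
f(x)-\tfrac12Ux=(1-x)\big(-\tfrac12Ux-|J|y\big)+\tfrac12Ky^2>0 .
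\]
Only the endpoints compete, and they cross at $p=-U/2$.

\textit{Occurrence of all seven phases} --- In regime (ii), $c>0$ gives $J>0$, $K<0$, and $A=\chi_0>0$. This is row 1, with Phases II, IIIb, and V. For $c<0$ we have $K>0$ and
\[
UK-J^2=\chi_0|c|-\chi_1^2 .
\]
Row 3 thus applies when $|c|>\chi_1^2/\chi_0$. For large $|c|$ it gives IVb, IVa, and I. It gives IIIa precisely when also $J=\chi_1-|c|>0$. This is the window (\ref{window}), which is nonempty if and only if $\chi_0>\chi_1$.

Finally let $w\to0$ at fixed peak intensity. With $e_j=(h_g+V)^{-1}f_j$,
\[
\chi_j=2\langle e_j,(V+Vh_g^{-1}V)e_j\rangle ,
\]
and the operator in this expression is bounded, positive, and injective. The domain of $h$ embeds in the H\"older continuous functions. In the dual of that domain, $w^{-2}\omega g$ therefore tends to a nonzero multiple of the delta function, while $w^{-2}\omega ge^{2il\phi}$ tends to zero. Hence $w^{-2}e_0$ has a nonzero limit in $L^2$ and $w^{-2}e_1\to0$. It follows that $\chi_1/\chi_0\to0$, which completes the proof.

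The coefficient $\chi_0$ comes from the difference between the AC Stark shifts of the spin states. If that shift is dropped, then $\chi_0=0$ and Eq.~(\ref{red}) takes the form found in Ref.~\cite{Cabedo}. Row 3 is then impossible, and $c>0$ gives row 2. The latter agrees with the direct transition from II to V seen at weak Raman coupling in Ref.~\cite{Banger2}, whose model has no Stark term.

\subsection{Quench dynamics}

We start from a ground state in the interior of Phase IIIb or IVb, with $x=x_0$, and change $q$ suddenly so that $p$ increases by $d>0$. For a decrease, replace $d$ by $|d|$ and $x_0$ by $1-x_0$ in Theorem 2. Define
\begin{gather*}
a_0=2|J|x_0(1-x_0),\qquad a_1=d+2|J|(1-2x_0),\\
a_2=A/2-2|J|,\qquad D=\sqrt{a_1^2-4a_0a_2},
\end{gather*}
and the threshold
\begin{equation}
d_c=\begin{cases}Ax_0/2,&Ax_0\le4|J|,\\2\sqrt{a_0a_2}-2|J|(1-2x_0),&Ax_0>4|J|.\end{cases}
\label{dc}
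\end{equation}

\textbf{Theorem 2.} \textit{In both regimes, as $\epsilon\to0$, the GP solution follows the Hamiltonian flow of $\mathcal E$ up to a global phase, uniformly for bounded $s=\epsilon t$. If $d<d_c$, this flow never reaches a state of the opposite b type. If $d>d_c$, it alternates between IIIb and IVb states every quarter period. The period is $T=2\pi/(\epsilon\nu)$, where}
\begin{equation}
\nu=\mathrm{AGM}\left(\sqrt{dD},\ \sqrt{\frac{d(a_1+D)-Aa_0}{2}}\right)
\label{nu}
\end{equation}
\textit{and AGM is the arithmetic-geometric mean. At all times, the drift of $\mathcal E$ and of $|\gamma|^2-|\alpha|^2$ is $O(\epsilon+\epsilon^2|t|)$ in regime (i) and $O(\epsilon+\epsilon^{3/2}|t|)$ in regime (ii).}

The boundary of Phase II lies at $d=Ax_0$. In the first case of Eq.~(\ref{dc}), the oscillation thus sets in when the quench covers half the distance to that boundary. Elliptic-integral periods and dynamical thresholds of this kind are familiar from undressed spinor gases and other mean-field models \cite{ZhangYou,Feldmann,Dag,Sciolla}, and we use the same quadrature.

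For a strong quench, $\nu=d+|J|(1-2x_0)+O(1/d)$. The estimate in Ref.~\cite{CPZ} corresponds to $\nu=(\sigma_+-\sigma_0)\bar q$ at the final $\bar q$. The interaction changes the frequency at the same order in $\epsilon$, so the relative error of that estimate does not in general vanish at weak coupling.

\textit{Reduction of the dynamics} --- The quench changes the energy by $O(\epsilon)$. By Eqs.~(\ref{exact1}) and (\ref{exact2}) and energy conservation, $\xi$ stays bounded in $\Sigma$ for all $t$. We remove from $\Psi$ the phase generated by the constant part of the energy. All error terms below are in $L^2$ and are uniform in time.

In regime (i) let $G=\delta W/\delta\Psi^\dagger$, let $G'$ be its real-linear derivative, and put $z=\Psi_\zeta$. The GP equation $i\dot\Psi=H\Psi+\epsilon G(\Psi)$ splits into
\begin{align*}
i\dot z&=\epsilon PG(z)+\epsilon^{3/2}PG'(z)\xi+O(\epsilon^2),\\
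i\dot\xi&=H\xi+O(\sqrt\epsilon).
\end{align*}
The corrected amplitude $\tilde z=z+i\epsilon^{3/2}PG'(z)[iH^{-1}\xi]$ therefore obeys $i\dot{\tilde z}=\epsilon PG(\tilde z)+O(\epsilon^2)$. This is the three-mode equation with a residual $O(\epsilon^2)$.

In regime (ii) the projections of the GP equation give
\[
\dot\zeta=O(\sqrt\epsilon),\qquad i\dot\xi=\mathcal A_\zeta(\xi-\xi_\zeta)+O(\sqrt\epsilon),
\]
where $\mathcal A_\zeta$ is the real-linear operator of the quadratic part of $E_2$. Its inverse is bounded and smooth in $\zeta$, so
\begin{equation}
\xi-\xi_\zeta=\frac d{dt}\big(\mathcal A_\zeta^{-1}i\xi\big)+O(\sqrt\epsilon).
\label{total}
\end{equation}
For any constant Hermitian $3\times3$ matrix $X$, Hamilton's equations give
\begin{align*}
\frac d{dt}\langle\Psi,X\Psi\rangle&=\partial_\vartheta E(e^{i\vartheta X}\Psi)\big|_0\\
&=\epsilon\,\partial_\vartheta E_2(e^{i\vartheta X}\zeta,e^{i\vartheta X}\xi)\big|_0+O(\epsilon^{3/2}).
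\end{align*}
The first two terms of Eq.~(\ref{exact2}), and those of $E_2$, do not depend on $\vartheta$. The last derivative is therefore affine in $\xi$. At $\xi=\xi_\zeta$ it equals $\partial_\vartheta\mathcal E(e^{i\vartheta X}\zeta)|_0+O(\epsilon)$, because $E_2$ is stationary in $\xi$ there. By Eq.~(\ref{total}), the remaining part is the time derivative of a bounded quantity, up to $O(\sqrt\epsilon)$. Also $\langle\Psi,X\Psi\rangle=\zeta^\dagger X\zeta+O(\epsilon)$. After a correction of size $O(\epsilon)$, the matrix $\zeta\zeta^\dagger$ thus obeys the closed polynomial equations of the three-mode flow, with a residual $O(\epsilon^{3/2})$.

In both regimes Gronwall's inequality gives convergence for bounded $\epsilon t$. Integrating the residual gives the drift bounds, since the three-mode flow conserves $\mathcal E$ and $|\gamma|^2-|\alpha|^2$.

\textit{Threshold} --- The limiting flow keeps $y=x$. With this substitution made in $\mathcal E$, it reads $x'=2\partial_\theta\mathcal E$ and $\theta'=-2\partial_x\mathcal E$, where a prime denotes $d/ds$. Up to a constant,
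\[
\mathcal E=d\,x+\tfrac12A(x-x_0)^2+x(1-x)(|J|+J\cos\theta).
\]
The substitution $x\to1-x$ gives the stated rule for $d<0$. With $\Delta=x_0-x$, energy conservation gives
\begin{align*}
x(1-x)(|J|+J\cos\theta)&=\Delta(d-A\Delta/2)\equiv P_1,\\
x(1-x)(|J|-J\cos\theta)&=a_0-a_1\Delta+a_2\Delta^2\equiv P_2,
\end{align*}
and hence $\Delta'^2=4P_1P_2$. Since $P_1\ge0$, the motion has $\Delta\ge0$. A state of the opposite type requires $P_2=0$.

The function $P_2/\Delta+d$ does not depend on $d$ and is strictly convex on $(0,x_0]$. At $\Delta=x_0$ its value is $Ax_0/2$ and its slope is $A/2-2|J|/x_0$. Its minimum is therefore the $d_c$ of Eq.~(\ref{dc}). For $d<d_c$, $P_2$ never vanishes.

For $d>d_c$, $P_2$ has a first zero $\Delta_+\in(0,x_0)$, which is simple. There $P_1=2|J|x(1-x)>0$, so $P_1>0$ on $(0,\Delta_+]$ by concavity. Thus $\Delta$ oscillates between $0$ and $\Delta_+$. On the first passage $\theta$ decreases by $\pi$, and by time reversal it does so on every passage. After four passages $\alpha/\beta$ and $\gamma/\beta$ return to their initial values.

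\textit{Period} --- The variable $v=1/\Delta$ satisfies
\[
v'^2=4a_0d\,(v-v_+)(v-v_-)(v-v_3),
\]
with $v_\pm=(a_1\pm D)/(2a_0)$ and $v_3=A/(2d)$. One passage takes $v$ from $\infty$ to the largest root $v_+$. Gauss's integral
\[
\int_0^\infty\frac{du}{\sqrt{u(u+a^2)(u+b^2)}}=\frac{\pi}{\mathrm{AGM}(a,b)}
\]
shows that it lasts $\pi/(2\nu)$, with $\nu$ given by Eq.~(\ref{nu}). This proves Theorem 2.

\subsection{Exactly periodic oscillation}

Theorem 2 leaves open whether resonances with the infinitely many excited trap levels must eventually damp the oscillation. We now show, in regime (i), that undamped oscillations exist. Put $U_0=\int(\bar c_+\rho_{00}^2-\bar c_2\Theta_{00}^2)$ and assume
\begin{equation}
U_0(U+K)-p_0^2\ne0 .
\label{twist}
\end{equation}
As $\Omega_0\to0$ the left side tends to $-\bar c_2(2\bar c_0+\bar c_2)(\int\rho_{00}^2)^2$. The condition therefore holds for weak beams whenever $\bar c_2\ne0$.

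\textbf{Theorem 3.} \textit{Assume Eq.~(\ref{twist}). For all $d$ outside a discrete subset of $(d_c,\infty)$, and for every sufficiently small $\epsilon$, the post-quench GP equation has a finite-energy solution that is periodic up to a global phase. Its period is $2\pi/(\epsilon\nu)+O(1)$ and its norm is $1+O(\epsilon)$. For all times it lies within $O(\epsilon)$ in $L^2$, up to a phase, of the Rabi orbit of Theorem 2 traversed with this period.}

The proof adapts two known ideas. A period commensurate with the linear frequencies avoids small divisors \cite{Rabinowitz}. A high-order approximate solution can compensate for a polynomially small spectral gap, which is found by moving eigenvalues monotonically \cite{Malchiodi,CraigWayne}. Here the beams spoil the commensurability of the levels, and the point is to show that they affect only polynomially many of them appreciably.

\textit{Step 1: the three-mode orbit} --- A rotation makes $\alpha=\gamma$, and from now on we work with $\mathcal M$-invariant states. With $N=|\zeta|^2$ and $n=2|\alpha|^2$,
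\begin{align*}
W&=\bar q[\sigma_0N+(\sigma_+-\sigma_0)n]+\tfrac12U_0N^2+p_0Nn\\
&\quad+\tfrac12(U+K)n^2+Jn(N-n)\cos\theta .
\end{align*}
Start the orbit at $\theta=0$ with real amplitudes, and label nearby real initial data by $(N,n)$. Each such orbit has the form $z(s)=e^{-i\mu s}Z(\nu s)$, where $Z$ is $2\pi$-periodic and $Z(-s)=\mathcal TZ(s)$. The frequencies $\mu$ and $\nu$ are the time averages of $\partial_NW$ and $\partial_nW$, and are analytic in $(N,n,d)$.

Use $\theta$ as the integration variable in these averages. After the terms linear in $\bar q$ are subtracted, they are analytic in $1/d$ at $1/d=0$. There $n$ is constant and $\theta$ is uniformly distributed. Hence $\partial(\mu,\nu)/\partial(N,n)$ tends to the left side of Eq.~(\ref{twist}) as $d\to\infty$. Along the quench orbits this Jacobian is analytic in $d$, so its zeros are isolated. We exclude them.

Rescale $\epsilon$ and $W$ so that the quench orbit has $\nu=1$. Denote its profile by $Z_0$ and its other frequency by $\mu_0$. Let $\mathcal X$ be the real Hilbert space of square-integrable, $\mathcal M$-invariant functions $Y(s,\bm r)$ that are $2\pi$-periodic in $s$ and obey $Y(-s)=\mathcal TY(s)$. We claim that
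\[
L_0=-i\partial_s+PG'(Z_0)-\mu_0
\]
is invertible on $P\mathcal X$. It is self-adjoint with compact resolvent, so it suffices to exclude a null vector. A null vector has real amplitudes at $s=0$, so it is $e^{i\mu_0s}$ times a variation of $z$ within the above family. It thus equals $\delta Z+s(\delta\nu\,Z_0'-i\delta\mu\,Z_0)$. Since $Z_0'$ and $iZ_0$ are independent, periodicity forces $\delta\nu=\delta\mu=0$. The nonzero Jacobian then forces the variation to vanish.

\textit{Step 2: approximate solution} --- We look for $\Psi=e^{-i(E_*+\mu/\tau)t}Y(t/\tau)$ with $Y\in\mathcal X$,
\[
\epsilon^{-1}\le\tau\le\epsilon^{-1}+1,\qquad|\mu-\mu_0|\le\epsilon .
\]
With $\kappa=\epsilon\tau=1+O(\epsilon)$, the GP equation becomes
\begin{equation}
\mathcal F(Y)\equiv-i\partial_sY+\tau HY+\kappa G(Y)-\mu Y=0 .
\label{F}
\end{equation}
By Step 1, its three-mode version has a solution $Z$ near $Z_0$ that is analytic in $(\kappa,\mu)$. At fixed $(\kappa,\mu)$ insert
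\[
Y_a=Z+\sum_{j=1}^{128}\tau^{-j}Y_j .
\]
At order $\tau^{-j}$, the $1-P$ projection determines $(1-P)Y_{j+1}$ by inverting $H$. For $j\ge1$ the $P$ projection first determines $PY_j$, by inverting a small perturbation of $L_0$. The beam potential is a Schwartz function, so these operations preserve smoothness in $s$ and Schwartz decay in $\bm r$. They also preserve the symmetries. Thus $\mathcal F(Y_a)=O(\tau^{-128})$ in every Sobolev norm.

The linearization $L=\mathcal F'(Y_a)$ is self-adjoint on $\mathcal X$ and analytic in $\mu$. We write $G'(Y)v=G_1v+G_2\mathcal Tv$. The matrices $G_1-\bar q\hat S_z^2$ and $G_2$ are quadratic in $Y$ and so decay rapidly.

\textit{Step 3: high levels avoid the cloud} --- Let $\langle r\rangle=(1+r^2)^{1/2}$. Any $f$ with $hf=jf$ obeys the standard bound
\begin{equation}
\|\langle r\rangle^{-1}f\|\le Cj^{-1/4}\|f\| .
\label{herm}
\end{equation}
To see this, take $\|f\|=1$ and $a=\arctan r_1$, where $r_1$ is a Cartesian coordinate. Testing the equation with $a\partial_1f+\frac12a'f$ gives
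\[
\int a'|\partial_1f|^2=\int\big(r_1a+\tfrac14a'''\big)|f|^2\le C\sqrt j .
\]
Adding the other direction gives $\|\langle r\rangle^{-1}\nabla f\|^2\le C\sqrt j$. Testing with $\langle r\rangle^{-2}f$ gives $j\|\langle r\rangle^{-1}f\|^2\le\frac12\|\langle r\rangle^{-1}\nabla f\|^2+C$, which proves Eq.~(\ref{herm}).

Now let $v\in\mathcal X$ satisfy $\|v\|=1$ and $\|Lv\|\le1$. Expand $v=\sum e^{i\ell s}v_{\ell j}$ with $hv_{\ell j}=jv_{\ell j}$. The operator $L/\tau$ differs from $h-i\partial_s/\tau$ by a uniformly bounded one, so
\begin{equation}
\sum_{\ell,j}\big[1+(j+\ell/\tau)^2\big]\|v_{\ell j}\|^2\le C .
\label{shell}
\end{equation}
Let $\Pi_\Lambda$ project onto $j\le\Lambda$. For each $\ell$ apply Eq.~(\ref{herm}) and the Cauchy-Schwarz inequality in $j$, using $\sum_j[1+(j+\ell/\tau)^2]^{-1}\le C$. The result is
\begin{equation}
\|\langle r\rangle^{-1}(1-\Pi_\Lambda)v\|\le C\Lambda^{-1/4}.
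\label{smooth}
\end{equation}

\textit{Step 4: choice of the period} --- We choose a rational $\tau$ such that every eigenvalue $e$ of $L$ with $|e|\le\epsilon$ obeys
\begin{equation}
\partial e/\partial\mu\le-1/2 .
\label{slope}
\end{equation}
For a normalized eigenvector $v$, the Hellmann-Feynman formula gives $\partial e/\partial\mu\le-1+C_1\|\langle r\rangle^{-1}v\|^2$. Fix $\delta$ with $9C_1\delta^2=1/2$. Fix $\Lambda$ so that the bound (\ref{smooth}) is at most $\delta$. Then fix $\Lambda'$ so that $\|\Pi_\Lambda(1-P')\|\le\delta$, where $P'$ projects onto the levels $\lambda\le\Lambda'$ of $H$. None of these numbers depends on $\epsilon$. It suffices to show that $\|P'v\|=O(\epsilon)$, for then $\|\langle r\rangle^{-1}v\|\le3\delta$.

For each of the finitely many levels $0<\lambda\le\Lambda'$, let $P_\lambda$ be its projector. Let $M_\lambda$ be the propagator over one period of the equation
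\begin{equation}
iz'=\big[P_\lambda G_1(Z_0)P_\lambda-\mu_0\big]z
\label{floq}
\end{equation}
on the range of $P_\lambda$. We require $e^{2\pi i\tau\lambda}$ to be at distance at least $\delta'$ from the spectrum of $M_\lambda$ for all these $\lambda$. In any unit interval, the excluded $\tau$ form a bounded number of intervals of total length $O(\delta')$. We can therefore fix $\delta'>0$ and an integer $n_0$ such that every unit interval contains an allowed $\tau\in\mathbb Z/n_0$. We take such a $\tau$.

The eigenvector obeys $iv'=\tau Hv+O(\|v(s)\|)$, so $\|v(s)\|\le C$ for all $s$. Put $v_1=e^{i\tau\lambda s}v$ and $v_2=e^{i\tau\lambda s}\mathcal Tv$. The same equation gives
\begin{align*}
(1-P_\lambda)v_1&=\tau^{-1}(H-\lambda)^{-1}(1-P_\lambda)\,iv_1'+O(\epsilon),\\
v_2&=-\tau^{-1}(H+\lambda)^{-1}\,iv_2'+O(\epsilon).
\end{align*}
The function $z=P_\lambda v_1$ solves Eq.~(\ref{floq}) with the source $P_\lambda[G_1(1-P_\lambda)v_1+G_2v_2]+O(\epsilon)$. By the two identities, one integration by parts in Duhamel's formula shows that the source contributes $O(\epsilon)$. Hence $z(2\pi)=M_\lambda z(0)+O(\epsilon)$. Periodicity gives $z(2\pi)=e^{2\pi i\tau\lambda}z(0)$. By the choice of $\tau$, $z(0)=O(\epsilon)$, and so $P_\lambda v=O(\epsilon)$.

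For $\lambda=0$ the first identity shows that $(1-P)v$ is $O(\epsilon)$ in the Sobolev norm of order $-1$ in $s$. The same then holds for $L_0Pv=-PG'(Z_0)(1-P)v+O(\epsilon)$. The inverse of $L_0$ gains one derivative, so $Pv=O(\epsilon)$. This proves Eq.~(\ref{slope}).

\textit{Step 5: choice of the chemical potential} --- Deleting the decaying terms from $L$ leaves
\[
L_\infty=-i\partial_s+\tau(h+q_*\hat S_z^2-E_*)+\kappa\bar q\hat S_z^2-\mu ,
\]
and $\|(L-L_\infty)v\|\le C\tau\|\langle r\rangle^{-1}v\|$. The eigenvalues of $h$ are integers and $\tau\in\mathbb Z/n_0$. The spectrum of $L_\infty+\mu$ therefore lies in two translates of $\mathbb Z/n_0$, and has at most two points in $[\mu_0-\epsilon,\mu_0+\epsilon]$. Choose $\mu_1$ in this interval at distance at least $\epsilon/3$ from these points and from both ends.

At $\mu=\mu_1$ let $v$ be a unit vector in the spectral subspace $|L|\le\epsilon/6$. Then $\|(L-L_\infty)v\|\ge\epsilon/6$, so $\|\langle r\rangle^{-1}v\|\ge\tau^{-2}/C$. By Eqs.~(\ref{shell}) and (\ref{smooth}), $v$ has a nonzero projection onto the modes
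\[
j\le C'\tau^8,\qquad|j+\ell/\tau|\le C'\tau^2 ,
\]
for a sufficiently large constant $C'$. Level $j$ has multiplicity $3j$, so there are $O(\tau^{19})$ such modes. The spectral subspace thus has dimension $O(\tau^{19})$.

Since $\partial_\mu L$ is bounded, there is an interval of length $\epsilon/C$ around $\mu_1$ on which $L$ varies by at most $\epsilon/24$ in norm. On it, the spectrum in $[-\epsilon/12,\epsilon/12]$ lies on $O(\tau^{19})$ analytic eigenvalue branches \cite{Kato}, each obeying Eq.~(\ref{slope}). The values of $\mu$ at which some branch is within $\tau^{-21}$ of zero have measure $O(\tau^{-2})$. This is less than the length of the interval, so we can choose $\mu$ with
\begin{equation}
\|L^{-1}\|\le\tau^{21}.
\label{inv}
\end{equation}

\textit{Step 6: exact solution} --- Let $\|\cdot\|_2$ be the Sobolev norm of order two in $(s,\bm r)$. The operator $(1-\partial_s^2)^{1/2}$ preserves $\mathcal X$, and its first and second commutators with $L$ are uniformly bounded. Commuting it twice through $L^{-1}$ shows that $v=L^{-1}f$ obeys $\|(1-\partial_s^2)v\|\le C\tau^{63}\|f\|_2$. The equation $Lv=f$ then bounds $hv$, and hence $\nabla^2v$, by the same quantity. Therefore
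\[
\|L^{-1}f\|_2\le C\tau^{63}\|f\|_2 .
\]

For $Y=Y_a+v$, Eq.~(\ref{F}) reads $v=-L^{-1}[\mathcal F(Y_a)+\mathcal N(v)]$, where $\mathcal N$ contains the quadratic and cubic terms. In three variables the Sobolev space of order two is an algebra. The right side thus maps the ball $\|v\|_2\le\tau^{-64}$ into a ball of radius $C\tau^{-65}$, with Lipschitz constant $C/\tau$. For small $\epsilon$ it has a fixed point.

The resulting $Y$ has $\partial_sY$ and $hY$ square integrable, so its energy is finite. It equals $Z_0+O(\epsilon)$ uniformly in $s$, and its period in $t$ is $2\pi\tau$. This proves Theorem 3.

At $s=0$ and $s=\pi$ the solution obeys $\mathcal TY=Y$. The $m=\pm1$ densities therefore coincide exactly twice in every period, which is the signature of Phase IVb used in Ref.~\cite{CPZ}.

\section{SUMMARY}

We have derived the phase diagram of the SOAM-coupled spin-1 condensate near its three-fold degeneracy, for weak interaction and for weak Raman coupling at any density interaction. It contains seven phases, arranged in five possible sequences. The differential AC Stark shift stabilizes the magnetized stripe phase IIIa when the beams are narrow. A Zeeman quench produces the oscillation between IIIb and IVb above the threshold (\ref{dc}), at the frequency (\ref{nu}). For weak interaction this oscillation generically continues to an undamped solution of the full GP equation.

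We have not estimated how small $\epsilon$ must be, nor evaluated the integrals (\ref{coef1}) at the parameters of Ref.~\cite{CPZ}. Theorem 3 gives a periodic solution close to the quench orbit. Whether that solution is stable, and whether the quenched state itself oscillates forever, remain open.

\begin{thebibliography}{99}
\bibitem{DeMarco} M. DeMarco and H. Pu, Phys. Rev. A \textbf{91}, 033630 (2015).
\bibitem{Sun} K. Sun, C. Qu, and C. Zhang, Phys. Rev. A \textbf{91}, 063627 (2015).
\bibitem{Qu} C. Qu, K. Sun, and C. Zhang, Phys. Rev. A \textbf{91}, 053630 (2015).
\bibitem{Hu} Y.-X. Hu, C. Miniatura, and B. Gr\'emaud, Phys. Rev. A \textbf{92}, 033615 (2015).
\bibitem{Exp1} H.-R. Chen \textit{et al.}, Phys. Rev. Lett. \textbf{121}, 113204 (2018).
\bibitem{Exp2} D. Zhang \textit{et al.}, Phys. Rev. Lett. \textbf{122}, 110402 (2019).
\bibitem{Review} S.-G. Peng \textit{et al.}, AAPPS Bull. \textbf{32}, 36 (2022).
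\bibitem{CPZ} L. Chen, H. Pu, and Y. Zhang, Phys. Rev. A \textbf{93}, 013629 (2016); arXiv:1512.06276.
\bibitem{Banger1} P. Banger \textit{et al.}, arXiv:2306.14669.
\bibitem{Banger2} P. Banger, Rajat, and S. Gautam, arXiv:2411.17586.
\bibitem{Chiu} N.-C. Chiu, Y. Kawaguchi, S.-K. Yip, and Y.-J. Lin, New J. Phys. \textbf{22}, 093017 (2020).
\bibitem{Lan} Z. Lan and P. \"Ohberg, arXiv:1311.6177.
\bibitem{Martone} G. I. Martone, F. V. Pepe, P. Facchi, S. Pascazio, and S. Stringari, Phys. Rev. Lett. \textbf{117}, 125301 (2016).
\bibitem{Cabedo} J. Cabedo, J. Claramunt, and A. Celi, arXiv:2101.08253.
\bibitem{Bambusi} D. Bambusi and A. Sacchetti, arXiv:math-ph/0609083.
\bibitem{Goodman} R. H. Goodman, J. L. Marzuola, and M. I. Weinstein, arXiv:1311.6715.
\bibitem{Curran} M. Curran, R. Marangell, J. L. Marzuola, Y. Muda, and H. Susanto, arXiv:2612.01005.
\bibitem{Deconinck} B. Deconinck, P. G. Kevrekidis, H. E. Nistazakis, and D. J. Frantzeskakis, arXiv:cond-mat/0409113.
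\bibitem{Cazenave} T. Cazenave, \textit{Semilinear Schr\"odinger Equations} (American Mathematical Society, Providence, 2003).
\bibitem{ZhangYou} W. Zhang, D. L. Zhou, M.-S. Chang, M. S. Chapman, and L. You, Phys. Rev. A \textbf{72}, 013602 (2005).
\bibitem{Feldmann} P. Feldmann, C. Klempt, A. Smerzi, L. Santos, and M. Gessner, arXiv:2011.02823.
\bibitem{Dag} C. B. Da\u{g}, S.-T. Wang, and L.-M. Duan, arXiv:1710.03290.
\bibitem{Sciolla} B. Sciolla and G. Biroli, J. Stat. Mech. (2011) P11003.
\bibitem{Rabinowitz} P. H. Rabinowitz, Commun. Pure Appl. Math. \textbf{20}, 145 (1967).
\bibitem{Malchiodi} A. Malchiodi and M. Montenegro, Commun. Pure Appl. Math. \textbf{55}, 1507 (2002); Duke Math. J. \textbf{124}, 105 (2004).
\bibitem{CraigWayne} W. Craig and C. E. Wayne, Commun. Pure Appl. Math. \textbf{46}, 1409 (1993).
\bibitem{Kato} T. Kato, \textit{Perturbation Theory for Linear Operators} (Springer, Berlin, 1976), Chap. VII.
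\end{thebibliography}

\end{document}
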